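\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nonlocality in density and velocity beyond the exponential kernel]{Conservation laws with nonlocality in density and velocity: the singular limit beyond the exponential kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of $\partial_tu+\partial_x(V_1(V_2(u)\ast\eta_\eps)u)=0$ converge strongly, as $\eps\to0$, to the entropy solution of the local equation, for every look-ahead kernel that is strictly monotone on its support. The velocity functions are $C^1$ with $V_1'>0>V_2'$, and the local flux is strictly concave. The initial data are merely bounded, may vanish, and need only converge weakly. We also obtain an Oleinik inequality with the sharp constant and a remainder that is small at distances much larger than $\eps$. The proof uses random backward characteristics along which $V_2(u)$ is a martingale. If the kernel is exponential or $V_1$ is affine, we prove convergence for fixed data with no concavity assumption.
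\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main objective.}
Friedrich, G\"ottlich, Keimer and Pflug \cite{FGKP1} proposed the traffic model
\begin{align}\label{NL}
\begin{cases}
\partial_tu_\eps+\partial_x\big(V_1(V_2(u_\eps)\ast\eta_\eps)\,u_\eps\big)=0,&(t,x)\in(0,\infty)\times\R,\\
u_\eps(0,\cdot)=u^0_\eps,
\end{cases}
\end{align}
where $\eta_\eps(x)\coloneqq\frac1\eps\eta(\frac x\eps)$. Drivers average the quantity $V_2(u_\eps)$ over the road ahead and convert the average into a speed through $V_1$. Accordingly, the kernel is always assumed to be \textbf{anisotropic}:
\begin{align}\tag{I}\label{I}
0\le\eta\in L^1(\R)\cap L^\infty(\R),\quad\int_\R\eta=1,\quad\eta=0\text{ on }(0,\infty),\quad\eta\text{ is non-decreasing on }(-\infty,0].
\end{align}
The \textbf{singular limit} problem asks whether $u_\eps$ converges, as $\eps\to0$, to the entropy solution of
\begin{align}\label{L}
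\partial_tu+\partial_xA(u)=0,\quad u(0,\cdot)=u^0,\qquad\text{where } A(\xi)\coloneqq\xi V(\xi),\quad V\coloneqq V_1\circ V_2.
\end{align}
Ben-Porat \cite{BenPorat} proved this for the exponential kernel, under several structural inequalities on $V_1$ and $V_2$. Our aim is to remove both the restriction to the exponential kernel and those inequalities.

\subsection{Background}
For affine $V_2$ the problem is well understood. Total variation bounds on $u_\eps\ast\eta_\eps$ give the limit for $\mathrm{BV}$ data when the kernel is exponential \cite{CCDKP} or convex \cite{CCMS}; see \cite{BS} for entropy admissibility and \cite{DH} for the convergence of $u_\eps$ itself. Bounded data were treated in \cite{Oleinik} by Oleinik estimates for the exponential kernel. Coclite, De Nitti and Huang \cite{CDH} used compensated compactness to prove strong convergence of $u_\eps\ast\eta_\eps$ for strictly monotone kernels, and for the constant kernel with affine velocity. Keimer and Pflug \cite{KP} obtained weak-$\ast$ convergence for all anisotropic kernels, with no concavity assumption, by applying the theory of viscosity solutions to the primitive of $u_\eps$.

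The results for general kernels rely on the linearity of $V_2$. In \cite{CCMS,CDH} it ensures that the nonlocal term solves a conservation law. In \cite{KP} it makes the nonlocal term a monotone operator applied to the primitive. Neither property survives when $V_2$ is nonlinear.

For nonlinear $V_2$, all results on entropy solutions known to us require the exponential kernel $\eta(x)=\mathbf 1_{(-\infty,0]}(x)e^x$ or monotone data. The case $V_1=\mathrm{Id}$ is studied in \cite{FGKP2}, and averages of $p$-norm type in \cite{CKP}. The closest result is \cite[Theorem 1.1]{BenPorat}. There the kernel is exponential, $V_1,V_2\in W^{3,\infty}_{\mathrm{loc}}$, $V_1'>0>V_2'$, and $V_1$ is convex. In addition, the function $h$ defined by $h(V_2(\xi))=-\xi V_2'(\xi)$ is decreasing and concave, and
\[
\kappa\coloneqq\inf V_1'\cdot\inf(-h')-\sup(V_1''h)>0 .
\]
These conditions imply that $A$ is uniformly concave. They yield the bound $\partial_x(V_2(u_\eps)\ast\eta_\eps)\le1/(\kappa t)$, and from it convergence in $L^1_{\mathrm{loc}}$ for a fixed bounded datum. For other kernels, \cite{BenPorat} proves convergence only while the limit is a classical solution, and leaves Oleinik inequalities as an open problem.

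\subsection{Main Results}
Fix $M>0$ and set $I\coloneqq V_2([0,M])$. By a \textbf{solution} of \eqref{NL} we mean a weak solution with values in $[0,M]$. One exists for every measurable datum with values in $[0,M]$ (Theorem \ref{existence}). Our results apply to every solution, so uniqueness is not needed. We write $W_\eps\coloneqq V_2(u_\eps)\ast\eta_\eps$. The symbol $\eta'$ denotes the pointwise derivative, so $\eta$ may have jumps.

\begin{thm}\label{main}
Suppose that:
\begin{itemize}
\item[1.] $\eta$ satisfies \eqref{I}, and $\eta'>0$ a.e.\ on $\{\eta>0\}$.
\item[2.] $V_1,V_2\in C^1(\R)$, with $V_2'<0$ on $[0,M]$ and $V_1'>0$ on $I$.
\item[3.] $A$ is strictly concave on $[0,M]$.
\end{itemize}
For a solution $u_\eps$ of \eqref{NL} set $w_\eps\coloneqq V_2^{-1}(W_\eps)\in[0,M]$. Then:
\begin{enumerate}
\item There is a bounded non-decreasing function $\omega$ with $\omega(0+)=0$, depending only on $\eta,V_1,V_2,M$, such that for every $\eps>0$ every solution satisfies
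\begin{align}\label{oleinik}
A'(w_\eps(t,x))-A'(w_\eps(t,y))\le\frac{x-y}{t}+\omega\Big(\frac{\eps}{x-y}\Big)\quad\text{for all }x>y,\ t>0.
\end{align}
\item Let $u_\eps^0\to u^0$ weakly-$\ast$ in $L^\infty(\R)$, and let $u$ be the entropy solution of \eqref{L}. For all $0<\tau<T$ and $R>0$,
\[
\sup_{t\in[\tau,T]}\|(u_\eps-u)(t,\cdot)\|_{L^1(-R,R)}\underset{\eps\to0}{\longrightarrow}0 .
\]
In particular $u_\eps\to u$ in $L^1_{\mathrm{loc}}([0,\infty)\times\R)$.
\item In the setting of \textup{(2)}, if $(t_\eps,x_\eps)\to(t,x)$ with $t>0$, then
\[
u(t,x-)\le\liminf_{\eps\to0}w_\eps(t_\eps,x_\eps)\le\limsup_{\eps\to0}w_\eps(t_\eps,x_\eps)\le u(t,x+).
\]
In particular $W_\eps\to V_2(u)$ locally uniformly on every open subset of $(0,\infty)\times\R$ on which $u$ is continuous.
\end{enumerate}
\end{thm}

We comment on the statement.
\begin{enumerate}
\item[1.] The hypotheses of \cite[Theorem 1.1]{BenPorat} imply ours, so part (2) contains its convergence statement. Assumption 1 holds for all convex anisotropic kernels and for the one-sided Gaussian, parabolic and truncated exponential kernels. No moment condition is imposed. Examples of velocities are given in Remark \ref{examples}.
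\item[2.] The coefficient of $(x-y)/t$ in \eqref{oleinik} is optimal, as one sees by applying (3) to a centered rarefaction wave. Because of the remainder, \eqref{oleinik} is informative only for $x-y\gg\eps$. It does not contain the exact one-sided Lipschitz bound that \cite{BenPorat} obtains under stronger hypotheses.
\item[3.] Part (2) is false under \eqref{I} alone. Let $\eta=\mathbf 1_{[-1,0]}$, let $p$ be non-constant and $1$-periodic, and put $c=V_1(\int_0^1V_2(p))$. Then $p((x-ct)/\eps)$ solves \eqref{NL} and does not converge strongly.
\end{enumerate}

Our second result dispenses with concavity in two cases. The first is the setting of \cite{BenPorat}, and the second is the model of \cite{FGKP2}.

\begin{thm}\label{second}
Let $\eta$ satisfy \eqref{I}, and let $V_1,V_2\in C^1(\R)$ with $V_2'\le0$ on $[0,M]$ and $V_1'>0$ on $I$. Suppose that one of the following holds:
\begin{itemize}
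\item[(a)] $\eta$ is the exponential kernel.
\item[(b)] $V_1$ is affine, and $\eta'>0$ on some set of positive measure.
\end{itemize}
Let $u_\eps$ be a solution of \eqref{NL} and $u$ the entropy solution of \eqref{L}, both with datum $u^0$. Then for all $T,R>0$,
\[
\sup_{t\in[0,T]}\|(u_\eps-u)(t,\cdot)\|_{L^1(-R,R)}\underset{\eps\to0}{\longrightarrow}0 .
\]
This quantity is $O(\eps^{1/4})$ if $u^0$ has finite total variation and $\int|x|\eta(x)\dd x<\infty$.
\end{thm}

Two questions are not settled here: the constant kernel with a fixed datum, and non-concave fluxes when the kernel is not exponential and $V_1,V_2$ are both nonlinear.

Theorem \ref{second} follows from entropy identities. In the generality of Theorem \ref{main} we know of no such identity, and we argue differently. The function $V_2(u_\eps)$ is a martingale along a particle that follows the traffic backward in time and jumps downstream. We show that the particle moves asymptotically at the characteristic speed, even near vacuum, and that particles carrying different densities are unlikely to cross. These two facts force the Lax--Oleinik formula in the limit.

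Several ideas are borrowed. The particle is a nonlocal analogue of the stochastic representation of Fleming \cite{Fleming} and the nonlinear adjoint method of Evans \cite{EvansAdjoint}. The entropy of its law is estimated in the manner of Nash \cite{Nash}. The primitive of $u_\eps$ was used for the singular limit in \cite{KP}.

\section{Preliminaries}
In this section $\eta$ satisfies \eqref{I}, and $V_1,V_2\in C^1(\R)$ satisfy $V_2'\le0$ on $[0,M]$ and $V_1'\ge0$ on $I$. We abbreviate $U_\eps\coloneqq V_2(u_\eps)$ and $v_\eps\coloneqq V_1(W_\eps)$. Unless $\eps$ is fixed, the positive constants $c,C$ do not depend on $\eps$ or on the solution.

Let $\gamma$ be the right-continuous version of $r\mapsto\eta(-r)$ on $[0,\infty)$. Define a measure $\mu$ on $(0,\infty)$ by $\mu((r,\infty))=\gamma(r)$, and let $g\coloneqq-\gamma'$, extended by zero to $\R$. Then
\begin{align}\label{mu}
m\coloneqq\mu((0,\infty))<\infty,\qquad\int r\,\mu(\mathrm dr)=1,\qquad g(r)\dd r\le\mu(\mathrm dr).
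\end{align}
For bounded $f$, Fubini's theorem gives $f\ast\eta_\eps(x)=\frac1\eps\int\int_x^{x+\eps r}f(y)\dd y\,\mu(\mathrm dr)$. Hence
\begin{align}\label{D}
\partial_x(f\ast\eta_\eps)=\D f\quad\text{a.e.},\qquad\text{where }\D f(x)\coloneqq\frac1\eps\int\big(f(x+\eps r)-f(x)\big)\,\mu(\mathrm dr).
\end{align}
Note also that $u_\eps(t_0+\lambda t,x_0+\lambda x)$ solves the equation in \eqref{NL} with parameter $\eps/\lambda$.

\begin{thm}\label{existence}
For every $\eps>0$ and every measurable $u^0_\eps:\R\to[0,M]$, problem \eqref{NL} has a solution.
\end{thm}

For smooth monotone $V_1,V_2$ and $\mathrm{BV}$ data this is contained in \cite[Theorem 2.3]{FGKP1}. The general case is deduced from it in the appendix.

By \eqref{D}, $v_\eps$ is Lipschitz in $x$. We call the solutions of $x'(t)=v_\eps(t,x(t))$ \textbf{flow lines}, and write $\dot F$ for the derivative of $F(t,x)$ along them. We always use the following representative of a solution.

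\begin{lem}\label{rep}
Every solution belongs to $C([0,\infty);L^1_{\mathrm{loc}}(\R))$, and $W_\eps$ is continuous. After modifying each $u_\eps(t,\cdot)$ on a null set, $u_\eps$ is a Borel function with values in $[0,M]$ that is Lipschitz along every flow line and satisfies there
\begin{align}\label{ode}
\dot u_\eps=-u_\eps V_1'(W_\eps)\,\D U_\eps .
\end{align}
\end{lem}

\begin{proof}
Let $\Phi_t$ be the bi-Lipschitz flow of $v_\eps$. Uniqueness for the linear continuity equation gives $u_\eps(t,\Phi_t)\,\partial_x\Phi_t=u_\eps^0$ a.e. The continuity statements follow.

Let $\Pi$ be the projection of $\R$ onto $[0,M]$. Keeping $W_\eps$ fixed, set $\mathcal N[f]\coloneqq-(\Pi f)V_1'(W_\eps)\D V_2(\Pi f)$. For each $t$, the function $f=u_\eps$ satisfies
\[
f(t,\Phi_t(x))=u^0_\eps(x)+\int_0^t\mathcal N[f](s,\Phi_s(x))\dd s
\]
for a.e.\ $x$. The map $\mathcal N$ is bounded, and it is Lipschitz for both the supremum and the essential supremum norm. Take $u_\eps^0$ Borel with values in $[0,M]$. Picard iteration gives a Borel function $f$ that satisfies the equation for all $(t,x)$, and Gr\"onwall's inequality gives $f(t,\cdot)=u_\eps(t,\cdot)$ a.e. Finally, $\mathcal N[f]=0$ where $f\le0$ and $\mathcal N[f]\le0$ where $f\ge M$, so $0\le f\le M$.
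\end{proof}

The \textbf{potential} of a solution is the Lipschitz function $Q_\eps$ defined by
\[
\partial_xQ_\eps=u_\eps,\qquad\partial_tQ_\eps=-u_\eps v_\eps,\qquad Q_\eps(0,0)=0.
\]
It is constant along flow lines, and $\D Q_\eps=u_\eps\ast\eta_\eps$.

Entropy solutions of \eqref{L} are understood in the sense of Kru\v zkov \cite{Kruzkov}. They are unique, belong to $C([0,\infty);L^1_{\mathrm{loc}})$, and satisfy the local $L^1$ contraction estimate. We need two further facts about them.

\begin{thm}\textup{(A special case of \cite[Theorem 2.1]{BouchutPerthame})}\label{kuz}
Let $\bar u$ be the entropy solution with a datum $\bar u^0:\R\to[0,M]$ of finite total variation. Let $f\in C([0,\infty);L^1_{\mathrm{loc}})$ take values in $[0,M]$, and let $H$ be a bounded function. Suppose that for every $k\in\R$
\[
\partial_t|f-k|+\partial_x\big(\sgn(f-k)(A(f)-A(k))\big)\le\partial_xH_k\qquad\text{with }|H_k|\le H,
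\]
in distributions on $(0,\infty)\times\R$. Then there are $C,R'$, depending only on $T,R,A,M$, such that for all $t\le T$ and $\delta\in(0,1]$
\[
\|(f-\bar u)(t,\cdot)\|_{L^1(-R,R)}\le C\Big(\|f(0,\cdot)-\bar u^0\|_{L^1(-R',R')}+\delta\,\mathrm{TV}(\bar u^0)+\frac1\delta\int_0^{T+1}\!\!\int_{-R'}^{R'}H\Big).
\]
\end{thm}

\begin{thm}\textup{(Lax--Oleinik formula; \cite{Lax}, \cite[\S11.4]{Dafermos})}\label{lax}
Let $A$ be $C^1$ and strictly concave on $[0,M]$, and let $0\le u^0\le M$. For $t>0$ and $\xi\in[0,M]$ set
\[
Q^0(x)\coloneqq\int_0^xu^0,\qquad\ell(\xi)\coloneqq A(\xi)-\xi A'(\xi),\qquad F_{t,x}(\xi)\coloneqq Q^0(x-tA'(\xi))-t\ell(\xi).
\]
The entropy solution has one-sided limits $u(t,x-)\le u(t,x+)$, and these are the smallest and the largest maximizer of $F_{t,x}$. They agree for all but countably many $x$, and
\begin{align}\label{localol}
A'(u(t,x-))-A'(u(t,y+))\le\frac{x-y}{t}\qquad\text{for }x>y .
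\end{align}
\end{thm}

This is often stated for smooth, uniformly concave fluxes. Approximating $A$ in $C^1$ by such fluxes preserves the identity $u(t,x)=\partial_x\max F_{t,x}$. The usual deduction of the other assertions from this identity uses only strict concavity.

\section{Proof of Theorem \ref{second}}
The proof rests on exact balances for the Kru\v zkov entropies. For affine $V_2$ and the exponential kernel, balances of this kind appear in \cite{BS,CDH}. In this section $\eps\le1$, and $\|\cdot\|$ is the norm of $L^2((0,T+1)\times\R;e^{-|x|}\mathrm dx\,\mathrm dt)$. Define
\[
H_\eps\coloneqq
\begin{cases}
|v_\eps-V(u_\eps)|&\text{in case (a)},\\
\int_0^\infty\gamma(r)\,|V(u_\eps(t,x+\eps r))-V(u_\eps(t,x))|\dd r&\text{in case (b)}.
\end{cases}
\]

\begin{lem}\label{entropy}
The function $f=u_\eps$ satisfies the inequalities in Theorem \ref{kuz} with $H=2MH_\eps$. Moreover $\|H_\eps\|\to0$, and $\|H_\eps\|\le C\sqrt\eps$ if $\int|x|\eta(x)\dd x<\infty$.
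\end{lem}

\begin{proof}
We drop the index $\eps$ from $u,v,U,W$.

\textbf{1. The entropy balance.} For $k\in[0,M]$ set $P_k\coloneqq|v-V(k)|$ in case (a) and $P_k\coloneqq|V(u)-V(k)|\ast\eta_\eps$ in case (b). Since $\dot u=-u\,\partial_xv$, the chain rule gives
\begin{align}\label{balance}
\partial_t|u-k|+\partial_x\big(|u-k|v-kP_k\big)=-kD_k,\qquad D_k\coloneqq\sgn(u-k)\,\partial_xv+\partial_xP_k .
\end{align}

In case (a) we have $\eps\partial_xW=W-U$, so
\[
D_k=\frac1\eps\big[\sgn(u-k)+\sgn(W-V_2(k))\big]V_1'(W)(W-U).
\]
If $W>U$, then either $u>k$ or $W>U\ge V_2(k)$, so the bracket is nonnegative. In the same way it is nonpositive if $W<U$. Thus $D_k\ge0$. The bracket has modulus $2$ when $V_2(k)$ lies strictly between $U$ and $W$, and such $k$ form a set of measure at least $c|W-U|$. Therefore
\begin{align}\label{dissa}
\int_0^MD_k\dd k\ge\frac c\eps H_\eps^2 .
\end{align}

In case (b) we have $v=V(u)\ast\eta_\eps$. Write $u^r\coloneqq u(t,x+\eps r)$. By \eqref{D} and the identity $\sgn(u-k)(V(u)-V(k))=-|V(u)-V(k)|$,
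\[
D_k=\frac1\eps\int\Big[|V(u^r)-V(k)|+\sgn(u-k)\big(V(u^r)-V(k)\big)\Big]\mu(\mathrm dr)\ge0 .
\]
The bracket equals $2|V(u^r)-V(k)|$ for $k$ strictly between $u$ and $u^r$. As $V$ is Lipschitz,
\begin{align}\label{dissb}
\int_0^MD_k\dd k\ge\frac c\eps\int|V(u^r)-V(u)|^2\mu(\mathrm dr).
\end{align}

In both cases $|v-V(u)|\le H_\eps$ and $\big|P_k-|V(u)-V(k)|\big|\le H_\eps$. Moreover
\[
|u-k|V(u)-k|V(u)-V(k)|=\sgn(u-k)(A(u)-A(k)).
\]
So \eqref{balance} gives the required inequality for $k\in[0,M]$. For other $k$ it follows from \eqref{NL}, with $H_k=\pm u(V(u)-v)$.

\textbf{2. The bound on $H_\eps$.} Subtract \eqref{NL} from \eqref{balance} and divide by $k>0$:
\[
D_k=-\partial_tb_k-\partial_x(b_kv-P_k),\qquad b_k\coloneqq\frac{|u-k|-u}{k}\in[-1,1].
\]
Testing with $e^{-|x|}$ gives $\int_0^{T+1}\!\int D_ke^{-|x|}\dd x\dd t\le C$, uniformly in $k$. In case (a), \eqref{dissa} finishes the proof.

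In case (b) set $N(r)\coloneqq\|V(u^r)-V(u)\|$ for $r\in\R$. By \eqref{dissb}, $\int N^2\dd\mu\le C\eps$. Choose a bounded set $E$ of positive measure on which $g\ge c$, so that $\int_EN^2\le C\eps$. Translations by bounded amounts are uniformly bounded operators for $\|\cdot\|$. Hence
\begin{align}\label{subadd}
N(r\pm r')\le C\big(N(r)+N(r')\big)\qquad\text{for $r,r'$ in a bounded set}.
\end{align}
The function $z\mapsto|E\cap(E+z)|$ is continuous, so it has a positive lower bound on some interval $[-2\delta,2\delta]$. Integrating $N(r-r')^2$ over $E\times E$ therefore gives $\int_{-2\delta}^{2\delta}N^2\le C\eps$. For $|r|\le\delta$, apply \eqref{subadd} to $r=r'+(r-r')$ and average over $|r'|\le\delta$. This gives $N(r)\le C\sqrt\eps$.

Telescoping now yields $N(r)\le C\sqrt\eps(1+r)$ for $0\le r\le1/\eps$. Since also $N\le C$, Minkowski's inequality gives
\[
\|H_\eps\|\le C\int_0^\infty\gamma(r)\min\{1,\sqrt\eps(1+r)\}\dd r .
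\]
Both claims follow.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{second}.} Let $\bar u^0$ and $\bar u$ be as in Theorem \ref{kuz}. That theorem, Lemma \ref{entropy} and the $L^1$ contraction between $u$ and $\bar u$ give, after enlarging $R'$,
\[
\sup_{t\le T}\|(u_\eps-u)(t,\cdot)\|_{L^1(-R,R)}\le C\Big(\|u^0-\bar u^0\|_{L^1(-R',R')}+\delta\,\mathrm{TV}(\bar u^0)+\frac{\|H_\eps\|}{\delta}\Big).
\]
Let $\eps\to0$, then $\delta\to0$, and then $\bar u^0\to u^0$ in $L^1_{\mathrm{loc}}$. For the rate, take $\bar u^0=u^0$ and $\delta=\eps^{1/4}$. \qed

\section{Proof of Theorem \ref{main}}
The assumptions of Theorem \ref{main} hold throughout this section. In the three lemmas we drop the index $\eps$ from $u,v,U,W,Q$. By \eqref{ode},
\begin{align}\label{Ueq}
\dot U=a\,\D U,\qquad\text{where } a\coloneqq-uV_2'(u)V_1'(W)\ \text{ satisfies }\ cu\le a\le Cu .
\end{align}
For a constant solution $\xi$ the coefficient $a$ equals $\bar a(\xi)\coloneqq-\xi V'(\xi)$. Note that
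\begin{align}\label{equil}
A'(\xi)=V(\xi)-\bar a(\xi),\qquad\ell(\xi)=\xi\bar a(\xi).
\end{align}
We measure the distance of a solution from a constant near $(t,x)$ by the bounded functions
\begin{align*}
\Gamma&\coloneqq\int|u(t,x+\eps r)-u(t,x)|^2\mu(\mathrm dr),\\
\mathcal E&\coloneqq|v-V(u)|+|a-\bar a(u)|+|a\,\D Q-\ell(u)|+\int|\bar a(u(t,x+\eps r))-\bar a(u(t,x))|\,\mu(\mathrm dr).
\end{align*}

Fix $t>0$ and a random point $X_0$. The \textbf{particle} started from $(t,X_0)$ is the right-continuous Markov process $(X_s)_{0\le s\le t}$ defined as follows. Between jumps it solves $\frac{\mathrm d}{\mathrm ds}X_s=-v(t-s,X_s)$. It jumps from $X_s$ to $X_s+\eps r$ with intensity $\eps^{-1}a(t-s,X_s)\,\mu(\mathrm dr)$. The total rate is bounded, so the process can be constructed by thinning a Poisson process \cite{Davis}. We write
\[
F_s\coloneqq F(t-s,X_s)\ \text{ for a function }F(t,x),\qquad\xi_s\coloneqq u(t-s,X_s).
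\]
Let $F$ be Borel, uniformly Lipschitz along flow lines, and either bounded or Lipschitz in $x$. Dynkin's formula states that
\begin{align}\label{dynkin}
F_s-F_0-\int_0^s(a\,\D F-\dot F)_{s'}\dd s'
\end{align}
is a martingale, namely the compensated sum of the jumps of $F_s$.

\begin{lem}\label{mart}
\begin{enumerate}
\item $V_2(\xi_s)$ is a martingale, and for $0\le s_1<s_2\le t$
\begin{align}\label{qv}
\frac c\eps\,\E\int_{s_1}^{s_2}\xi_s\Gamma_s\dd s\le\E\,V_2(\xi_{s_2})^2-\E\,V_2(\xi_{s_1})^2\le C .
\end{align}
\item For every $\delta>0$ there is $C_\delta$ such that, at every point,
\begin{align}\label{EG}
\mathcal E\le\delta+C_\delta\Gamma .
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{1.} By \eqref{Ueq}, the integrand in \eqref{dynkin} vanishes for $F=U$. For $F=U^2$ it equals $\frac a\eps\int|U(x+\eps r)-U(x)|^2\mu(\mathrm dr)$, which is at least $\frac c\eps u\Gamma$.

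\textbf{2.} Since $\mathcal E$ is bounded, it suffices to show that $\mathcal E\to0$ uniformly as $\Gamma\to0$. For $\Lambda>0$, \eqref{mu} and the Cauchy--Schwarz inequality give
\[
\int_0^\infty\gamma(r)|u(x+\eps r)-u(x)|\dd r\le M\int_{\{\gamma>\Lambda g\}}\gamma+\Lambda\sqrt{m\Gamma}.
\]
By assumption 1, the first term on the right tends to $0$ as $\Lambda\to\infty$. Hence $W-V_2(u)$ and $\D Q-u=u\ast\eta_\eps-u$ tend to $0$ uniformly as $\Gamma\to0$. The uniform continuity of $V_1$ and $V_1'$ then controls the first three terms of $\mathcal E$. The uniform continuity of $\bar a$ controls the last one.
\end{proof}

Estimate \eqref{qv} degenerates at vacuum, where the particle stops jumping. The next lemma removes the weight $\xi_s$. Its idea is that a vacuum region with traffic just ahead expands backward in time, while the entropy of the law of $X_s$ limits the total expansion.

\begin{lem}\label{char}
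Let $u_n$ be solutions with parameters $\eps_n\to0$ and potentials $Q_n$, and let $t_n\to t>0$. For each $n$ start the particle from $(t_n,X_0)$, where either
\begin{itemize}
\item $X_0$ is uniformly distributed on a fixed bounded interval, or
\item $X_0=x_n+\eps_n\zeta$, with $(x_n)$ bounded and $\zeta$ having a fixed density.
\end{itemize}
Then for any $s=s_n\in[0,t_n]$,
\begin{align}
X_s&=X_0-\int_0^sA'(\xi_{s'})\dd s'+o(1),\label{lln1}\\
Q_n(t_n-s,X_s)&=Q_n(t_n,X_0)+\int_0^s\ell(\xi_{s'})\dd s'+o(1).\label{lln2}
\end{align}
Here and below, $o(1)$ denotes a quantity that tends to $0$ in probability as $n\to\infty$.
\end{lem}

\begin{proof}
\textbf{1. An entropy estimate.} First let $\eps=1$, and start the particle at a time $T\ge1$ with density $\frac12e^{-|x|}$. Write $\langle F\rangle\coloneqq\frac1T\E\int_0^TF_s\dd s$. We claim that
\begin{align}\label{claim}
\langle\Gamma\rangle\to0\quad\text{as }T\to\infty,\text{ uniformly over all solutions}.
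\end{align}
By \eqref{qv}, $\langle u\Gamma\rangle\le C/T$. By \eqref{EG}, it follows that $\langle u\mathcal E\rangle\to0$ uniformly.

The law of $X_s$ has a density $\sigma(s,\cdot)$, which solves
\[
\partial_s\sigma-\partial_x(v\sigma)=\int(a\sigma)(x-r)\,\mu(\mathrm dr)-ma\sigma,
\]
with $v$ and $a$ evaluated at time $T-s$. Integration along flow lines gives $C_T^{-1}e^{-|x|}\le\sigma\le C_T$. By \eqref{mu}, $\E|X_s|\le C(1+s)$. So $\mathcal H(s)\coloneqq\int\sigma\log\sigma\dd x$ is finite, and all integrals converge absolutely in the chain rule identity
\begin{align}\label{Hprime}
\mathcal H'(s)=\int\sigma\,\partial_xv\dd x+J(s),\qquad J\coloneqq\iint(a\sigma)(x)\log\frac{\sigma(x+r)}{\sigma(x)}\,\mu(\mathrm dr)\dd x .
\end{align}
We have $\mathcal H(0)\le0$. The relative entropy of $\sigma(T,\cdot)$ with respect to $\frac1{2T}e^{-|x|/T}$ is nonnegative, so $\mathcal H(T)\ge-\log T-C$.

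To bound $J$, fix $\delta>0$ and put $b\coloneqq\bar a(u)+\delta$ and $y=x+r$. Where $a(x)>0$, two applications of $\log z\le z-1$ give
\begin{align*}
(a\sigma)(x)\log\frac{\sigma(y)}{\sigma(x)}&=(a\sigma)(x)\log\frac{(b\sigma)(y)}{(a\sigma)(x)}+(a\sigma)(x)\log\frac{a(x)}{b(y)}\\
&\le(b\sigma)(y)-(a\sigma)(x)+\frac1\delta(a\sigma)(x)\,|a(x)-\bar a(u(y))| .
\end{align*}
The resulting inequality is trivial where $a(x)=0$. Next, $|a-\bar a(u)|$ is at most $Cu$ and at most $\mathcal E$, hence at most $C(\delta+u\mathcal E/\delta)$. Integrating in $x$ and $r$, we obtain
\[
J\le m\int(b-a)\sigma\dd x+\frac C\delta\int u\mathcal E\sigma\dd x\le C\delta+\frac C\delta\int u\mathcal E\sigma\dd x .
\]
Thus \eqref{Hprime} yields
\begin{align}\label{expansion}
\langle-\partial_xv\rangle\le\frac{C+\log T}{T}+C\delta+\frac C\delta\langle u\mathcal E\rangle .
\end{align}

On the other hand, $-\partial_xv=V_1'(W)\int(U(x)-U(x+r))\,\mu(\mathrm dr)$. By assumption 2,
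\[
U(x)-U(y)\ge c|u(y)-u(x)|^2-C(u(x)-u(y))^+ .
\]
Since $u\ge0$, we also have $((u(x)-u(y))^+)^3\le u(x)|u(y)-u(x)|^2$. H\"older's inequality gives $-\partial_xv\ge c\Gamma-C(u\Gamma)^{1/3}$, and so
\[
c\langle\Gamma\rangle\le\langle-\partial_xv\rangle+CT^{-1/3}.
\]
Insert \eqref{expansion}, let $T\to\infty$, and then let $\delta\to0$. This proves \eqref{claim}.

\textbf{2. Other initial laws.} We show that under the assumptions of the lemma
\begin{align}\label{avg}
\E\int_0^{t_n}\Gamma_s\dd s\to0,\qquad\text{and hence, by \eqref{EG},}\qquad\E\int_0^{t_n}\mathcal E_s\dd s\to0 .
\end{align}
The first expectation is linear and monotone in the law of $X_0$. Fix $\Lambda>0$. By \eqref{claim} and rescaling, the expectation tends to $0$ uniformly over all $x_0$ and all initial densities bounded by $\Lambda\eps_n^{-1}e^{-|x-x_0|/\eps_n}$.

A uniform law is a mixture of uniform laws on intervals of length between $\eps_n$ and $2\eps_n$. Each of these obeys such a bound with $\Lambda=e^2$. In the second case, let $p$ be the density of $\zeta$ and split it into $\min\{p,\Lambda e^{-|\cdot|}\}$ and a remainder. The mass of the remainder tends to $0$ as $\Lambda\to\infty$, and $\Gamma$ is bounded. This proves \eqref{avg} in both cases.

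\textbf{3. Conclusion.} For $F=x$ the integrand in \eqref{dynkin} is $a-v$, and for $F=Q_n$ it is $a\,\D Q_n$. By \eqref{equil}, these differ from $-A'(u_n)$ and $\ell(u_n)$ by at most $\mathcal E$. In view of \eqref{avg}, it remains to show that the two martingales tend to $0$.

A jump with mark $r$ changes $F_s$ by at most $C\eps_nr$. We estimate the compensated jumps with $r\le R$ in $L^2$, using $\int_{r\le R}r^2\mu(\mathrm dr)\le R$, and the remaining ones in $L^1$. This bounds the $L^1$ norm of either martingale by
\[
C\sqrt{\eps_nR}+C\int_{r>R}r\,\mu(\mathrm dr).
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

For $\xi,\xi'\in[0,M]$ define
\begin{align}\label{B}
B(\xi,\xi')\coloneqq\ell(\xi)+\xi'A'(\xi)-A(\xi')=\int_\xi^{\xi'}\big(A'(\xi)-A'(z)\big)\dd z .
\end{align}
The function $B$ is continuous and vanishes on the diagonal. Since $A'$ is strictly decreasing, $B(\cdot,\xi')$ is strictly decreasing on $[0,\xi']$ and strictly increasing on $[\xi',M]$.

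The next lemma is the main step. It says that fine oscillations cannot carry more flux than a constant state with the same mean.

\begin{lem}\label{affine}
Let $u_n$ be solutions on $[-T_n,\infty)\times\R$ with parameters $\eps_n\to0$, where $T_n\to\infty$. Suppose that their potentials converge locally uniformly on $\R^2$ to $\bar ux-\bar At$, for constants $\bar u\in[0,M]$ and $\bar A\in\R$. Then $\bar A\le A(\bar u)$.
\end{lem}

\begin{proof}
Suppose that $\bar A>A(\bar u)$, and set
\[
G(\xi)\coloneqq\ell(\xi)+\bar uA'(\xi)-\bar A=B(\xi,\bar u)-(\bar A-A(\bar u)).
\]
Then $G(\bar u)<0$, and $G$ has at most one zero on each side of $\bar u$.

\textbf{1. A particle selects one of two values.} Start a particle at time $0$, uniformly on a fixed unit interval. After a shift in time, Lemma \ref{char} applies on every bounded range of $s$. By \eqref{lln1}, $X_s$ is bounded in probability, so we may replace $Q_n$ by its limit in \eqref{lln2}. Combining the two relations gives
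\begin{align}\label{intG}
\E\Big|\int_0^sG(\xi_{s'})\dd s'\Big|\to0\qquad\text{for every }s>0 .
\end{align}

The functions $q_n(s)\coloneqq\E\,V_2(\xi_s)^2$ are bounded and non-decreasing. Passing to a subsequence, we may assume that they converge pointwise to some $q$. Call $s>0$ \emph{regular} if $q$ is continuous at $s$. For $\delta>0$,
\[
\E|G(\xi_s)|\le\frac1\delta\,\E\Big|\int_s^{s+\delta}G(\xi_{s'})\dd s'\Big|+\sup_{s\le s'\le s+\delta}\E|G(\xi_{s'})-G(\xi_s)| .
\]
In the last term, $\E|V_2(\xi_{s'})-V_2(\xi_s)|^2\le q_n(s+\delta)-q_n(s)$, and $G\circ V_2^{-1}$ is uniformly continuous. Let $n\to\infty$, using \eqref{intG}, and then let $\delta\to0$. We find that $G(\xi_s)\to0$ in probability at every regular $s$.

No subsequence of $\xi_s$ converges in probability to a single zero $z$ of $G$. Indeed, $\E|V_2(\xi_0)-V_2(z)|\le\E|V_2(\xi_s)-V_2(z)|$ would then give $\E\,\xi_0\to z$. But the convergence of the potentials gives $\E\,\xi_0\to\bar u\ne z$. Consequently $G$ has exactly two zeros $\xi_-<\bar u<\xi_+$. Moreover, at every regular $s$ we have $\dist(\xi_s,\{\xi_-,\xi_+\})\to0$ in probability, and $\liminf_n\PP(|\xi_s-\xi_\pm|<\theta)>0$ for both signs and all $\theta>0$.

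It follows that $\E\big[(V_2(\xi_s)-V_2(\xi_-))(V_2(\xi_s)-V_2(\xi_+))\big]\to0$ at regular $s$. Since $\E\,V_2(\xi_s)$ does not depend on $s$, we deduce
\begin{align}\label{flat}
q_n(s_2)-q_n(s_1)\to0\qquad\text{for all regular }s_1<s_2 .
\end{align}
Doob's inequality now gives, for both signs and all $\theta>0$,
\begin{align}\label{stay}
\liminf_{n\to\infty}\PP\big(|\xi_s-\xi_\pm|\le\theta\text{ for all }s\in[s_1,s_2]\big)>0 .
\end{align}

\textbf{2. The lower value is positive.} Let $S\coloneqq\sup\{r:\gamma(r)>0\}$. Put $\varrho\coloneqq S/3$ if $S<\infty$, and $\varrho\coloneqq1$ otherwise. By assumption 2, $V(0)-v_n\ge c\,u_n\ast\eta_{\eps_n}$. Partition $[0,1]$ into intervals $K$ of length between $\eps_n\varrho/2$ and $\eps_n\varrho$. At each time,
\[
\int_Ku_n(V(0)-v_n)\dd x\ge\frac{c\gamma(\varrho)}{\eps_n}\iint_{\substack{x,y\in K\\x<y}}u_n(x)u_n(y)\dd y\dd x\ge\frac c{|K|}\Big(\int_Ku_n\dd x\Big)^2 .
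\]
Sum over $K$, integrate over $t\in[-1,0]$, apply the Cauchy--Schwarz inequality, and let $n\to\infty$. Since $u_n\to\bar u$ and $u_nv_n\to\bar A$ weakly, we get
\[
G(0)=V(0)\bar u-\bar A\ge c\bar u^2>0 .
\]
Hence $\xi_->0$.

\textbf{3. Two particles cross with positive probability.} Let $X$ and $Y$ be independent particles started at time $0$, uniformly on $[0,1]$ and on $[2,3]$ respectively. Superscripts indicate the particle along which a function is evaluated. We pass to a subsequence along which Step 1 applies to both.

Put $\theta\coloneqq\frac14\min\{\xi_-,\xi_+-\xi_-\}$ and consider the condition
\begin{align}\label{good}
|\xi^X_s-\xi_+|\le\theta\quad\text{and}\quad|\xi^Y_s-\xi_-|\le\theta .
\end{align}
By strict concavity there is $\Delta>0$ such that \eqref{good} implies
\begin{align}\label{gap}
\xi^Y_s\ge\theta,\qquad\xi_s^X-\xi_s^Y\ge\theta,\qquad A'(\xi^X_s)-A'(\xi^Y_s)\le-3\Delta .
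\end{align}
Choose times $s_1,s_2$, regular for both particles, with $s_1(A'(0)-A'(M))\le\frac12$ and $s_2\ge s_1+2/\Delta$. By \eqref{lln1},
\begin{align}\label{start}
\tfrac12+o(1)\le Y_{s_1}-X_{s_1}\le\tfrac72+o(1).
\end{align}
Set $z_s\coloneqq(Y_s-X_s)/\eps_n$ and define the stopping time
\[
\tau\coloneqq s_2\wedge\inf\{s\ge s_1:\ \text{\eqref{good} fails or }z_s\le-2\varrho\}.
\]
By \eqref{stay} and independence, \eqref{good} holds on all of $[s_1,s_2]$ with probability bounded below for large $n$. On that event, \eqref{lln1} gives $Y_{s_2}-X_{s_2}\le\frac72-6+o(1)$. Therefore
\begin{align}\label{cross}
\liminf_{n\to\infty}\PP(z_\tau\le-2\varrho)>0 .
\end{align}

\textbf{4. Two occupation estimates.} Define a measure $\nu_n$ on $(-2\varrho,\infty)$ and a number $\beta_n$ by
\[
\nu_n(E)\coloneqq\frac1{\eps_n}\E\int_{s_1}^\tau\mathbf 1_E(z_s)\dd s,\qquad\beta_n\coloneqq\frac1{\eps_n}\E\int_{s_1}^\tau(\Gamma_s^X+\Gamma_s^Y)\dd s .
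\]
By \eqref{qv}, \eqref{flat} and \eqref{gap}, $\beta_n\to0$. We claim that
\begin{align}
\nu_n((-2\varrho,R])&\le C_R\,\beta_n&&\text{for }2\varrho\le R<S,\label{near}\\
\nu_n((-2\varrho,R])&\le C(1+R)&&\text{for all }R\ge0.\label{far}
\end{align}

For \eqref{near}, let $y=x+\eps_nz$ with $|z|\le R$, and integrate the inequality
\[
|u_n(x)-u_n(y)|^2\le2|u_n(x+\eps_nr)-u_n(x)|^2+2|u_n(y+\eps_n(r-z))-u_n(y)|^2
\]
against $\min\{g(r),g(r-z)\}\dd r$. The total mass of this weight is continuous in $z$. It is positive for $|z|<S$, because $g>0$ a.e.\ on $(0,S)$. Hence $|u_n(x)-u_n(y)|^2\le C_R(\Gamma(x)+\Gamma(y))$. Since $\xi_s^X-\xi_s^Y\ge\theta$ on $[s_1,\tau)$, this proves \eqref{near}.

For \eqref{far} we use Dynkin's formula for the pair $(X,Y)$. If $\psi\in C^1(\R)$ and $\psi,\psi'$ are bounded, it reads
\begin{align}\label{pair}
\E\,\psi(z_\tau)-\E\,\psi(z_{s_1})=\frac1{\eps_n}\E\int_{s_1}^\tau\mathcal G_s\psi(z_s)\dd s,
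\end{align}
where
\[
\mathcal G_s\psi(z)\coloneqq(v_s^X-v_s^Y)\psi'(z)+\int\Big[a_s^X\big(\psi(z-r)-\psi(z)\big)+a_s^Y\big(\psi(z+r)-\psi(z)\big)\Big]\mu(\mathrm dr).
\]
By \eqref{mu}, \eqref{equil}, \eqref{EG} and \eqref{gap}, we can fix $R_0$ so large that on $[s_1,\tau)$
\begin{align}\label{drift}
\begin{split}
v^X-v^Y+a^Y-a^X\int_{r\le R_0}r\,\mu(\mathrm dr)&\le-3\Delta+\mathcal E^X+\mathcal E^Y+C\int_{r>R_0}r\,\mu(\mathrm dr)\\
&\le-\Delta+C(\Gamma^X+\Gamma^Y).
\end{split}
\end{align}
Take $\psi$ such that $\psi'=1$ on $[-2\varrho-R_0,R]$, $\psi'$ falls linearly to $0$ on the two adjacent unit intervals, and $\psi'=0$ elsewhere. Then $\psi$ is non-decreasing on $\R$ and concave on $[-2\varrho-R_0,\infty)$.

Let $z>-2\varrho$. In $\mathcal G_s\psi(z)$, the increments $\psi(z-r)-\psi(z)$ with $r>R_0$ are nonpositive, and we discard them. By concavity, all other increments are bounded by their linearizations. So \eqref{drift} gives
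\[
\mathcal G_s\psi(z_s)\le-\Delta\,\psi'(z_s)+C(\Gamma_s^X+\Gamma_s^Y)\qquad\text{on }[s_1,\tau).
\]
The oscillation of $\psi$ is at most $C(1+R)$, and $(\beta_n)$ is bounded. Thus \eqref{far} follows from \eqref{pair}.

\textbf{5. The crossing probability tends to zero.} Now take $\psi\in C^1(\R;[0,1])$ with $\psi=1$ on $(-\infty,-2\varrho]$ and $\psi=0$ on $[-\varrho,\infty)$. Then $\mathcal G_s\psi\le C$ everywhere. For $z\ge-\varrho$ only jumps of $X$ with $r>z+\varrho$ contribute, so $\mathcal G_s\psi(z)\le C\gamma(z+\varrho)$. By \eqref{start}, $\E\,\psi(z_{s_1})\to0$. Hence \eqref{pair} and \eqref{near} give, for $2\varrho\le R<S$,
\[
\limsup_{n\to\infty}\PP(z_\tau\le-2\varrho)\le C\limsup_{n\to\infty}\int_{(R,\infty)}\gamma(z+\varrho)\,\nu_n(\mathrm dz),
\]
with $C$ independent of $R$. If $S<\infty$, the integral vanishes for $R=2\varrho$. If $S=\infty$, Fubini's theorem and \eqref{far} bound it by
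\[
\int_{r>R}\nu_n((R,r))\,\mu(\mathrm dr)\le C\int_{r>R}(1+r)\,\mu(\mathrm dr),
\]
which tends to $0$ as $R\to\infty$. In both cases $\PP(z_\tau\le-2\varrho)\to0$. This contradicts \eqref{cross}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} We prove (2) and (3) first, and deduce (1) by scaling. Let $u_n$ be solutions with parameters $\eps_n\to0$ whose data converge weakly-$\ast$ to $u^0$. Let $u$ be the entropy solution of \eqref{L}. The potentials $Q_n$ are uniformly Lipschitz. It suffices to prove (2) and (3) along a subsequence of any given sequence, so we may assume that $Q_n\to Q$ locally uniformly. Then $Q(0,\cdot)=Q^0$ and $0\le\partial_xQ\le M$.

\textbf{1. A lower bound for $Q$.} Let $Q$ be differentiable at $(t_0,x_0)$, with $t_0>0$. Choose $\lambda_n\to0$ so slowly that $\eps_n/\lambda_n\to0$ and $(Q_n-Q)/\lambda_n\to0$ uniformly near $(t_0,x_0)$. The solutions $u_n(t_0+\lambda_nt,x_0+\lambda_nx)$ satisfy the assumptions of Lemma \ref{affine}, with $\bar u=\partial_xQ(t_0,x_0)$ and $\bar A=-\partial_tQ(t_0,x_0)$. Hence $\partial_tQ+A(\partial_xQ)\ge0$ a.e.

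Since $B(\xi,\partial_xQ)\ge0$, it follows that $\partial_tQ+A'(\xi)\partial_xQ\ge-\ell(\xi)$ a.e., for each $\xi\in[0,M]$. Integrate along almost every line of speed $A'(\xi)$ and use the continuity of $Q$. This gives
\begin{align}\label{lower}
Q(t,x)\ge\max_{[0,M]}F_{t,x}\qquad\text{for all }t>0,\ x\in\R .
\end{align}

\textbf{2. The particle carries a maximizer.} Let $(t_n,x_n)\to(t,x)$ with $t>0$. Start the particle from $(t_n,x_n+\eps_n\zeta)$, where $\zeta$ has a fixed density. Define the random variable $\bar\xi\in[0,M]$ by
\[
A'(\bar\xi)=\frac1{t_n}\int_0^{t_n}A'(\xi_s)\dd s .
\]
By \eqref{B}, $\int_0^{t_n}\ell(\xi_s)\dd s=t_n\ell(\bar\xi)+\int_0^{t_n}B(\xi_s,\bar\xi)\dd s$. Lemma \ref{char} with $s=t_n$ therefore gives
\[
\big(Q(t,x)-F_{t,x}(\bar\xi)\big)+\int_0^{t_n}B(\xi_s,\bar\xi)\dd s=o(1).
\]
By \eqref{lower}, both terms on the left are nonnegative, so each tends to $0$ in probability.

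Set $K\coloneqq[u(t,x-),u(t,x+)]$. The first term dominates $\max F_{t,x}-F_{t,x}(\bar\xi)$, so Theorem \ref{lax} gives $\dist(\bar\xi,K)\to0$ in probability. The second term gives $\int_0^{t_n}|\xi_s-\bar\xi|\dd s\to0$ in probability, because $B$ is continuous and positive off the diagonal. The distance to the interval $V_2(K)$ is a convex function, and $V_2(\xi_s)$ is a bounded martingale. Hence
\begin{align}\label{key}
\E\dist\big(V_2(\xi_0),V_2(K)\big)\le\frac1{t_n}\int_0^{t_n}\E\dist\big(V_2(\xi_s),V_2(K)\big)\dd s\to0 .
\end{align}

\textbf{3. Proof of (2) and (3).} If $\zeta$ has density $\gamma$, then $\E\,V_2(\xi_0)=W_n(t_n,x_n)$. Thus \eqref{key} and Jensen's inequality give (3).

If $\zeta$ is uniform on $[0,1]$ and $x_n=x$, then \eqref{key} gives
\[
\int_0^1|u_n(t_n,x+\eps_nr)-u(t,x)|\dd r\to0\qquad\text{for a.e. }x .
\]
Integrate in $x$ over a bounded interval, and use the continuity of translations in $L^1_{\mathrm{loc}}$ for $u(t,\cdot)$. We obtain $u_n(t_n,\cdot)\to u(t,\cdot)$ in $L^1_{\mathrm{loc}}(\R)$. Since $t_n\to t>0$ was arbitrary and $u\in C([0,\infty);L^1_{\mathrm{loc}})$, this proves (2).

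\textbf{4. Proof of (1).} Let $\omega(\lambda)$ be the supremum of
\[
\Big(A'(w_\eps(t,x))-A'(w_\eps(t,y))-\frac{x-y}t\Big)^+
\]
over all $\eps>0$, all solutions, all $t>0$, and all $x>y$ with $\eps\le\lambda(x-y)$. This function is bounded and non-decreasing, and \eqref{oleinik} holds by definition. It remains to show that $\omega(0+)=0$.

Suppose that $\omega(0+)>2\delta>0$. After translating and rescaling, we find solutions with $\eps_n\to0$ and times $t_n$ such that
\[
A'(w_n(t_n,1))-A'(w_n(t_n,0))>\frac1{t_n}+2\delta .
\]
The left side is bounded, so $\inf t_n>0$. Set $t_n'\coloneqq\min\{t_n,1/\delta\}$ and take $t_n-t_n'$ as the new initial time. Since $1/t_n'\le1/t_n+\delta$, the shifted solutions satisfy
\[
A'(w_n(t_n',1))-A'(w_n(t_n',0))>\frac1{t_n'}+\delta .
\]
Along a subsequence, $t_n'\to t>0$ and the new initial data converge weakly-$\ast$. Let $u$ be the entropy solution for the limiting datum. By (3) and the monotonicity of $A'$,
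\[
A'(u(t,1-))-A'(u(t,0+))\ge\frac1t+\delta .
\]
This contradicts \eqref{localol}. \qed

\begin{rem}\label{examples}
We give two examples of admissible velocities.
\begin{itemize}
\item Let $V_1,V_2$ be concave and satisfy assumption 2. Then $V$ is concave and strictly decreasing, so $A'=V+\xi V'$ is strictly decreasing and Theorem \ref{main} applies. Such a pair is covered by \cite[Theorem 1.1]{BenPorat} only if $V_1$ is affine on $I$.
\item The example in \cite{BenPorat} is $V_1(\xi)=\xi^2$ and $V_2(\xi)=e^{-\xi}$, with the exponential kernel and $M<\frac12$. Here $A''(\xi)=4(\xi-1)e^{-2\xi}$. Theorem \ref{main} covers $M\le1$ for every kernel satisfying assumption 1. Theorem \ref{second} covers every $M$ for the exponential kernel.
\end{itemize}
\end{rem}

\appendix
\section{}
\noindent\textbf{Proof of Theorem \ref{existence}.} For the exponential kernel, existence for bounded data is proved in \cite{BenPorat} by a Lagrangian argument. For general kernels we propagate compactness by renormalization, as in \cite{Lions}. We may take $\eps=1$, and we write $u^0$ for the datum.

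\textbf{1. Approximation.} Modify $V_2$ outside $[0,M]$ and $V_1$ outside $I$ so that both are $C^1$ and monotone on $\R$. Approximate them in $C^1_{\mathrm{loc}}$ by smooth monotone functions $V_{1,n},V_{2,n}$. Approximate $u^0$ in $L^1_{\mathrm{loc}}$ by data in $C_c^\infty(\R;[0,M])$. Let $u_n$ be the corresponding solutions, given by \cite[Theorem 2.3]{FGKP1}, and define $U_n,W_n,v_n$ accordingly.

By \eqref{D}, $\partial_xW_n$ and $\partial_xv_n$ are uniformly bounded. Convolving the identity
\[
\partial_tU_n+\partial_x(v_nU_n)=\big(U_n-u_nV_{2,n}'(u_n)\big)\partial_xv_n
\]
with $\eta$ shows that $\partial_tW_n$ is uniformly bounded too. Along a subsequence, $W_n\to W$ and $v_n\to v\coloneqq V_1(W)$ locally uniformly, while $u_n\to u$ and $(u_n-u)^2\to\Theta$ weakly-$\ast$. The field $v$ is Lipschitz, and $u$ solves $\partial_tu+\partial_x(vu)=0$ with datum $u^0$.

\textbf{2. Strong convergence.} We have $\partial_t(u_n^2)+\partial_x(v_nu_n^2)=-u_n^2\partial_xv_n$, and the same identity holds for $(u,v)$. Also $u_n^2-u^2\to\Theta$ and $\partial_xv_n\to\partial_xv$ weakly-$\ast$. Subtracting the two identities and passing to the limit gives
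\[
\partial_t\Theta+\partial_x(v\Theta)=-\Psi,\qquad\Theta(0,\cdot)=0,
\]
where $\Psi$ is a weak-$\ast$ limit of $(u_n^2-u^2)\partial_xv_n$. Up to an error that tends to $0$ locally uniformly,
\[
\partial_xv_n=V_1'(W)\,\D V_2(u)+V_1'(W)\,\D\big(V_2(u_n)-V_2(u)\big).
\]
The first term contributes $\Theta\,V_1'(W)\D V_2(u)$ to $\Psi$. The product of the second term with $u_n^2-u^2$ is bounded in modulus by
\[
C(u_n-u)^2(t,x)+C\int(u_n-u)^2(t,x+r)\,\mu(\mathrm dr).
\]
Therefore $|\Psi(t,x)|\le C\|\Theta(t,\cdot)\|_\infty$ a.e. Integration along the flow of $v$ and Gr\"onwall's inequality give $\Theta=0$. Hence $u_n\to u$ in $L^2_{\mathrm{loc}}$, so $W=V_2(u)\ast\eta$ and $u$ is a solution of \eqref{NL}. \qed

\end{document}
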